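\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Two-term asymptotics of phase shifts for scatterers without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the second term in the logarithmic asymptotics of the phase shifts at fixed frequency, in dimension $d\geq3$. The result holds for all Lipschitz obstacles and for media whose contrast has a definite sign near the boundary. The term is expressed through a harmonic transfinite diameter of finite order of the scatterer. For convex bodies, and for unions of balls with a common interior, we prove that this diameter has a limit and compute it as a Monge--Amp\`ere energy.
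\end{abstract}

\section{Introduction}
Our scatterers occupy a compact set $K\subset\R^d$, $d\geq 3$, where
\begin{equation}\label{K}
\begin{gathered}
K \text{ is the closure of a non-empty bounded open Lipschitz set},\\
\R^d\setminus K \text{ is connected}.
\end{gathered}
\end{equation}
The set $K$ itself may be disconnected. A penetrable scatterer is described by
\begin{equation}\label{med}
-\Delta\psi+v(x)\psi=k^2\psi,\qquad x\in\R^d,\ k>0,
\end{equation}
where, for some compact $K_0\subset\operatorname{int}K$, some $\alpha\in\R$ and some $\beta>0$,
\begin{equation}\label{v}
\begin{gathered}
v\in L^\infty(\R^d),\qquad \operatorname{Im}v\leq0,\qquad v=0\text{ outside }K,\\
\operatorname{Re}(e^{i\alpha}v)\geq \beta|v|\ \text{ on }K\setminus K_0,\\
1/v\text{ is bounded on }\{x\in K\setminus K_0:\operatorname{dist}(x,\partial K)\geq\eta\}\text{ for each }\eta>0.
\end{gathered}
\end{equation}
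Equation \eqref{med} is the Schr\"odinger equation, or the acoustic equation with refractive index $1-v/k^2$. Any continuous $v$ which is positive in $\operatorname{int}K$ and zero elsewhere satisfies \eqref{v}. A sound-soft or sound-hard obstacle is described by
\begin{equation}\label{obs}
\Delta\psi+k^2\psi=0\ \text{ in }\R^d\setminus K,\qquad \psi|_{\partial K}=0\ \text{ or }\ \partial_\nu\psi|_{\partial K}=0.
\end{equation}

In each case the scattering amplitude $f$ is defined by the solutions
\[
\psi(x,\theta)=e^{ik\theta\cdot x}+\frac{e^{ik|x|}}{|x|^{(d-1)/2}}\Big(f\Big(\frac{x}{|x|},\theta\Big)+o(1)\Big),\qquad |x|\to\infty,\ \theta\in\Sp^{d-1}.
\]
Let $F$ be the far-field operator, that is, the operator in $L^2(\Sp^{d-1})$ with kernel $f$. Let $s_1\geq s_2\geq\dots$ be its singular values. For real $v$ and for obstacles, the scattering matrix $I+\gamma F$ is unitary, where $\gamma=\gamma(d,k)\neq0$. Its eigenvalues $e^{2i\delta_j}$ define the phase shifts $\delta_j$, and $2|\sin\delta_j|=|\gamma|s_j$.

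\begin{Problem}
For fixed $k$, find the asymptotics of $\ln s_j$ as $j\to\infty$, up to the first term which depends on the scatterer.
\end{Problem}

\begin{Problem}
Compute this term from the geometry of $K$.
\end{Problem}

For potentials with power-like decay, the asymptotics of the phase shifts was found by Birman and Yafaev, see \cite{BY}. For rapidly decaying potentials see \cite{Ya}, and for far-field eigenvalues in inverse scattering see \cite{CK}. High-energy and semiclassical limits are treated in \cite{BP}, \cite{GHZ}.

For compact scatterers the decay is superexponential. Put
\[
l(j)=\big\lfloor\big((d-1)!\,j/2\big)^{1/(d-1)}\big\rfloor ,
\]
so that $l(j)=\lfloor\sqrt j\rfloor$ for $d=3$. For a homogeneous ball of radius $\rho$, separation of variables gives
\begin{equation}\label{ball}
\ln s_j=-2l\ln l+2l\ln\frac{ek\rho}{2}+o(l),\qquad l=l(j).
\end{equation}
For other shapes, comparison with balls gives the first term, and confines the effective $\rho$ between the inradius and the circumradius. As far as we know, for $d\geq3$ the second term has been found only under spherical symmetry. For related bounds and radial asymptotics on spaces of harmonic functions, see \cite{BC}, \cite{BR}.

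Let $\HH_l$ be the space of homogeneous harmonic polynomials of degree $l$ with complex coefficients. Put $N_l=\dim\HH_l$ and $\HH_{<l}=\bigoplus_{r<l}\HH_r$. Let $\|\cdot\|$ be the norm of $L^2(\Sp^{d-1})$ for the normalized measure. Choose a $\|\cdot\|$-orthonormal basis in each of $\HH_0,\dots,\HH_l$, and let $G_l$ be the Gram matrix of all these polynomials in $L^2(K)$. Define
\begin{equation}\label{cl}
c_l(K)=\Big(\frac{\det G_l}{\det G_{l-1}}\Big)^{\frac1{2lN_l}},\qquad
|p|_K=\min_{h\in\HH_{<l}}\|p-h\|_{L^2(K)},\quad p\in\HH_l .
\end{equation}
The number $c_l(K)$ is a harmonic transfinite diameter of order $l$; compare \cite{SZ}. Our first theorem answers Problem 1.1.

\begin{Theorem}\label{T1}
Let $K$ satisfy \eqref{K}, and let the scatterer be given by \eqref{med}, \eqref{v} or by \eqref{obs}. Then, for every $k>0$,
\begin{equation}\label{main}
\ln s_j=-2l\ln l+2l\ln\frac{ek\,c_l(K)}{2}+o(l),\qquad l=l(j),\ j\to\infty .
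\end{equation}
\end{Theorem}

In particular, the second term depends neither on the material nor on the boundary condition.

For Problem 1.2 we need the null cone
\[
V=\{\zeta\in\C^d:\ \zeta^2=\zeta_1^2+\dots+\zeta_d^2=0\}
\]
and its projectivization $Q$. A \emph{gauge} is a continuous function $\tau>0$ on $V\setminus\{0\}$ such that $\tau(\lambda\zeta)=|\lambda|\tau(\zeta)$ for $\lambda\in\C\setminus\{0\}$. The basic gauge is $\tau_0(\zeta)=|\operatorname{Re}\zeta|=|\zeta|/\sqrt2$. Let $dd^c=\frac i\pi\partial\bar\partial$, and let $\omega=dd^c\ln\tau_0$, regarded as a form on $Q$. If $\ln\tau$ is plurisubharmonic, the Monge--Amp\`ere energy of $\tau$ is
\begin{equation}\label{E}
\EE(\tau)=\frac1{2(d-1)}\sum_{r=0}^{d-2}\int_Q\chi\,(\omega+dd^c\chi)^r\wedge\omega^{d-2-r},\qquad \chi=\ln\frac{\tau}{\tau_0}.
\end{equation}
For $d=3$, the direction of $\operatorname{Re}\zeta\times\operatorname{Im}\zeta$ identifies $Q$ with $\Sp^2$, and
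\[
\EE(\tau)=\frac1{4\pi}\int_{\Sp^2}\Big(\chi-\frac12|\nabla\chi|^2\Big)dS .
\]

\begin{Theorem}\label{T2}
In each of the following cases the limit $c(K)=\lim c_l(K)$ exists, so that $c_l(K)$ can be replaced by $c(K)$ in \eqref{main}.

{\rm(a)} $K$ is a convex body. Then
\begin{equation}\label{conv}
\ln c(K)=\EE(\tau_K),\qquad \tau_K(\zeta)=\lim_{l\to\infty}\big|(\zeta\cdot x)^l\big|_K^{1/l}.
\end{equation}
Moreover, $2c(K)$ is at most the mean width of $K$, with equality only for balls.

{\rm(b)} $K$ is a compact union of closed balls, all of which contain one fixed ball. Then
\begin{equation}\label{flow}
\ln c(K)=-\EE(\tau_K^*),\qquad \tau_K^*(\zeta)=\frac12\lim_{l\to\infty}\Big(\max_{0\neq p\in\HH_l}\frac{|p(\zeta)|}{|p|_K}\Big)^{1/l}.
\end{equation}
The limits $\tau_K$ in {\rm(a)} and $\tau^*_K$ in {\rm(b)} exist and are gauges with plurisubharmonic logarithm.
\end{Theorem}

Thus, among convex scatterers of a given mean width, the ball is recognized by its phase shifts at one frequency, even if the material is unknown.

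\begin{Remark}\label{R1}
For the prolate spheroid in $\R^3$ with semi-axes $a,a,b$ and eccentricity $\epsilon=(1-a^2/b^2)^{1/2}$ one has
\begin{equation}\label{sph}
c(K)=a\exp\Big(\frac{\operatorname{artanh}\epsilon}{2\epsilon}-\frac12\Big).
\end{equation}
\end{Remark}

\begin{Remark}
For every $K$ in \eqref{K}, the limit points of $c_l(K)$ lie between the inradius and the circumradius, because $c_l$ is monotone and translation invariant. We prove convergence of $c_l(K)$ only in the two cases of Theorem \ref{T2}.
\end{Remark}

The closest earlier result is that of Filonov and Pushnitski \cite{FP}. Following Parfenov \cite{Pa}, they expressed the eigenvalues of a perturbed two-dimensional Pauli operator through norms of monic orthogonal polynomials, and obtained logarithmic capacity in the second term. In their setting each degree gives one eigenvalue, and polynomials can be multiplied. Here each degree $l$ gives $N_l$ eigenvalues, the contributions of about $l/\ln l$ neighbouring degrees overlap, and products of harmonic polynomials are not harmonic.

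Section 3 contains the proofs. Their ingredients are as follows.
\begin{enumerate}
\item The factorization of $F$ through Herglotz waves, see \cite{KG}.
\item Polynomials of degree $O(l/\ln l)$ in the Euler operator. They separate the overlapping degrees. They also turn the Vekua transform \cite{Ve}, up to a negligible error, into a differential operator, so that $K$ need not be star-shaped.
\item Calder\'on's harmonic exponentials $e^{\zeta\cdot x}$, $\zeta\in V$, see \cite{Ca}. For convex $K$ they supply a multiplication on the dual side.
\item Results of Finski \cite{Fi} on submultiplicative norms and of Berman and Boucksom \cite{BB} on volumes of unit balls. Formulas \eqref{conv}, \eqref{flow} are harmonic analogues of Rumely's formula \cite{Ru}.
\end{enumerate}

\section{Harmonic polynomials and Herglotz waves}
We write $x^2=x_1^2+\dots+x_d^2$, $D=x\cdot\nabla$ and $(a)_q=a(a+1)\cdots(a+q-1)$. The homogeneous Taylor term of degree $r$ of a function $u$ is denoted by $u_r$. For the standard facts on $\HH_l$ used below, see \cite[Chapter 5]{ABR}.

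The spaces $\HH_l$ are irreducible under rotations, and
\begin{equation}\label{dim}
N_l=\frac{2l^{d-2}}{(d-2)!}+O(l^{d-3}),\qquad \dim\HH_{<l}=\frac{2l^{d-1}}{(d-1)!}+O(l^{d-2}).
\end{equation}
The operators $\partial_i$ map $\HH_l$ to $\HH_{l-1}$, and the operators $R_i=x^2\partial_i-x_i(2D+d-2)$ map $\HH_l$ to $\HH_{l+1}$. Splitting $\nabla p$ on the sphere into radial and tangential parts gives, for $p\in\HH_l$,
\begin{equation}\label{iso}
\begin{aligned}
\sum_i\|\partial_ip\|^2&=l(2l+d-2)\|p\|^2,\\
\sum_i\|R_ip\|^2&=(l+d-2)(2l+d-2)\|p\|^2 .
\end{aligned}
\end{equation}

For $f,p\in\HH_l$ and $\zeta\in V$ we have $(\zeta\cdot x)^l\in\HH_l$ and
\begin{equation}\label{fis}
f(\partial)\bar p=2^l(d/2)_l\,(f,p),\qquad f(\partial)(\zeta\cdot x)^l=l!\,f(\zeta).
\end{equation}
Hence the functional $f\mapsto f(\zeta)$ has squared norm $(2\tau_0(\zeta))^{2l}(d/2)_l/l!$. Rotations act transitively on $\{\tau_0=1/2\}$. By Schur's lemma, the mean of $|f|^2$ over this set is $\|f\|^2(d/2)_l/(l!N_l)$. Therefore
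\begin{equation}\label{cone}
\|f\|,\quad \max_{|x|\leq1}|f(x)|,\quad \sup_{V\setminus0}\frac{|f|}{(2\tau_0)^l}\quad\text{agree on $\HH_l$ up to factors $O(l^{C})$}.
\end{equation}
For more on harmonic functions restricted to $V$, see \cite{Mo}. By \eqref{fis} and \eqref{cone}, the polynomials $(\zeta\cdot x)^l$, $\zeta\in V$, span $\HH_l$.

Every homogeneous polynomial of degree $l$ coincides on $V$ with exactly one element of $\HH_l$. So multiplication on $V$ makes $\bigoplus\HH_l$ a graded algebra, whose product we denote by $\star$. Also, $\HH_l$ is the space of sections of $\mathcal O(l)$ on $Q$.

For a gauge $\tau$ let $B_l(\tau)=\{f\in\HH_l:|f|\leq\tau^l\text{ on }V\}$. We use Theorem A(i) of \cite{BB} for the bundle $\mathcal O(1)$ on $Q$, which has volume $2$. It states that, if $\ln\tau$ is plurisubharmonic, then
\begin{equation}\label{BB}
\lim_{l\to\infty}\frac1{2lN_l}\ln\frac{\operatorname{vol}B_l(\tau)}{\operatorname{vol}B_l(\tau_0)}=\EE(\tau).
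\end{equation}

Let $g\in L^2(\Sp^{d-1})$, and write $g=\sum g_r$ with $g_r\in\HH_r$. The Herglotz wave of $g$ is $Wg(x)=\int e^{ik\theta\cdot x}g(\theta)\,d\theta$. By the Funk--Hecke formula and the Bessel series,
\begin{equation}\label{W}
Wg=\sum_r w_r\VV g_r,\qquad w_r=\frac{(ik/2)^r}{(d/2)_r},\qquad
\VV h=\sum_{r,q\geq0}\frac{(-k^2x^2/4)^q}{q!\,(r+d/2)_q}\,h_r .
\end{equation}
Here $\VV$ is the Vekua transform. If $h$ is a harmonic polynomial and $u=\VV h$, then $h_r$ is the orthogonal projection of $u_r$ onto $\HH_r$ in $L^2(\Sp^{d-1})$. Since $\Delta u_r=-k^2u_{r-2}$, the classical formula for this projection becomes
\begin{equation}\label{inv}
h_r=\sum_{0\leq q\leq r/2}\frac{(k^2x^2/4)^q\,u_{r-2q}}{q!\,\beta_q(r)},\qquad
\beta_q(r)=\prod_{i=1}^q\Big(r+\frac d2-1-i\Big).
\end{equation}
For $q\leq r/2$, every factor of $\beta_q(r)$ is at least $1$.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}
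{\it 3.1. Preliminaries.}
For obstacles put $\|u\|_X=\|u\|_{H^1(K)}$. For media put
\[
\|u\|_X^2=\int_{K\setminus K_0}|v||u|^2dx+\int_{K_0}|u|^2dx .
\]
In both cases $\|\cdot\|_X$ dominates the $L^2$ norm on each compact subset of $\operatorname{int}K$. Let $X$ be the completion of the Herglotz waves in this norm. Let $\sigma_1\geq\sigma_2\geq\dots$ be the singular values of the compact operator $W:L^2(\Sp^{d-1})\to X$.

\begin{Lemma}\label{L1}
There are $C>0$ and $j_0$ such that $C^{-1}\sigma_{j+j_0}^2\leq s_j\leq C\sigma_{j-j_0}^2$ for $j>j_0$.
\end{Lemma}

\begin{proof}
Let $u=Wg$ and $\tilde u=W\tilde g$, and let $u^s$, $\tilde u^s$ be the corresponding scattered fields. For the direct problems see \cite{KG}, \cite{Mc}. By Green's formula, $(Fg,\tilde g)$ is a non-zero constant times
\[
\int_Kv(u+u^s)\overline{\tilde u}\,dx\qquad\text{or}\qquad
\int_{\partial K}\big(u^s\partial_\nu\overline{\tilde u}-\overline{\tilde u}\,\partial_\nu u^s\big)dS,
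\]
for media and obstacles respectively.

For media, the map $u\mapsto u^s$ is compact from $X$ to $L^2(K)$. The restriction $X\to L^2(K_0)$ is compact by interior regularity. By \eqref{v}, the first form multiplied by $e^{i\alpha}$ is therefore coercive on $X$, up to a compact form.

For obstacles, take a large ball $B\supset K$. The map $u\mapsto u^s$ is bounded from $X$ to $H^1(B\setminus K)$. By the boundary condition and integration by parts, the second form equals, up to sign,
\[
\int_K\nabla u\cdot\nabla\overline{\tilde u}\,dx+\int_{B\setminus K}\nabla u^s\cdot\nabla\overline{\tilde u^s}\,dx
\]
plus terms without derivatives and an integral over $\partial B$. These extra terms are compact, so we again have a coercive form plus a compact one.

Approximate the compact part by an operator of finite rank. Then a non-zero multiple of $F$ differs by an operator of some finite rank $j_0$ from $F_0=W^*MW$, where $M$ is bounded and $\operatorname{Re}M\geq c>0$. It remains to show that the $j$-th singular value of $F_0$ is comparable to $\sigma_j^2$; for matrices compare \cite{DL}. We have
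\[
c\|Wg\|_X^2\leq\|F_0g\|\,\|g\|,
\]
which gives the lower bound $c\sigma_j^2$ by the minimax principle.

For the upper bound, let $MWg$ be orthogonal to the first $j-1$ left singular vectors of $W$. Such $g$ form a subspace of codimension at most $j-1$. On it $\|F_0g\|\leq\sigma_j\|M\|\,\|Wg\|_X$. Together with the last display, this gives $\|F_0g\|\leq c^{-1}\|M\|^2\sigma_j^2\|g\|$.
\end{proof}

From now on $L\to\infty$. We write $a\lesssim b$ if $a\leq e^{o(L)}b$, uniformly in the polynomials and indices involved and in bounded real parameters. We write $a\simeq b$ if $a\lesssim b\lesssim a$. Let $K(\eta)$ be the closed $\eta$-neighbourhood of $K$ in $\C^d$.

\begin{Lemma}\label{L2}
Let each of $T_1,\dots,T_q$, $q\leq L$, be one of the operators $\partial_i$, $R_i$, $D-b$ with $|b|\leq2L$. Then, for entire $u$,
\begin{equation}\label{cau}
\|T_1\cdots T_qu\|_{C(K)}\leq(CL)^q\|u\|_{C(K(q/L))}.
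\end{equation}
If $P$ is a polynomial of degree at most $3L$, $\eta=o(1)$ and $q=o(L)$, then
\begin{gather}
\|P\|_{L^2(K)}\simeq\|P\|_X\simeq\|P\|_{C(K)}\simeq\|P\|_{C(K(\eta))},\label{eqv}\\
\|T_1\cdots T_qP\|_{C(K)}\lesssim L^q\|P\|_{C(K)}.\label{mar}
\end{gather}
\end{Lemma}

\begin{proof}
For \eqref{cau}, apply Cauchy's inequality $q$ times, shrinking the neighbourhood by $1/L$ each time.

By the uniform cone property, each point of $K$ lies in a congruent copy of one fixed parallelepiped contained in $K$. Fix $\epsilon\in(0,1/2)$ and shrink all these copies about their centres by the factor $1-\epsilon$. The shrunken copies lie in a compact set $K^\epsilon\subset\operatorname{int}K$. On each of them the maximum of $|P|$ is at most $CL^d$ times its $L^2$ norm, by the Legendre expansion. Bernstein's inequality for the growth of a polynomial off a segment, used in each coordinate, then gives
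\[
\|P\|_{C(K(\epsilon))}\leq CL^de^{C\sqrt\epsilon L}\|P\|_{L^2(K^\epsilon)}.
\]
As $\epsilon$ is arbitrary, $\|P\|_{C(K(\eta))}\lesssim\min(\|P\|_{L^2(K)},\|P\|_X)$ for every $\eta=o(1)$. Also $\|P\|_X\leq CL\|P\|_{C(K(1/L))}$. This proves \eqref{eqv}, and \eqref{mar} follows from \eqref{cau}.
\end{proof}

Choose a $\|\cdot\|$-orthonormal basis $p_{l,i}$ of $\HH_l$ which is also orthogonal for the Hermitian norm $|\cdot|_K$. For $l\geq1$ put
\begin{equation}\label{a}
|p_{l,i}|_K=e^{la_{l,i}},\qquad \varphi_l(y)=\frac{\#\{i:a_{l,i}>y\}}{N_l}.
\end{equation}
By the Schur complement formula for $\det G_l$, the mean of $a_{l,i}$ over $i$ is $\ln c_l(K)$.

Fix $R>1+\max_K|x|$, and for entire $u$ put
\[
\|u\|_*=\sum_r\ \max_{z\in\C^d,\,|z|\leq R}|u_r(z)|.
\]
This norm dominates $\|u\|_{C(K(1))}$ and, up to a constant, $\|u\|_X$. Both $K$ and the unit ball contain a cube. So the inequalities of Bernstein and Cauchy, together with \eqref{eqv}, give a constant $A\geq1$ such that
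\begin{equation}\label{crude}
\begin{gathered}
\|P\|_*\leq e^{AL}\|P\|_{C(K)}\quad(\deg P\leq3L),\\
\|p\|\leq\|p\|_*\leq e^{Al}\|p\|\quad(p\in\HH_l),\qquad |a_{l,i}|\leq A .
\end{gathered}
\end{equation}

\begin{Lemma}\label{L3}
Let $n=o(L)$ and $\epsilon>0$. Then $\varphi_m(y)\leq\varphi_l(y-\epsilon)+o(1)$, uniformly for $l,m\in[L-n,L+n]$ and bounded $y$.
\end{Lemma}

\begin{proof}
Let $q=|m-l|$. Let $T:\HH_l\to\HH_m$ run over the $d^q$ ordered products of $q$ operators $\partial_i$ if $m\leq l$, or of $q$ operators $R_i$ if $m>l$. By \eqref{iso}, $\sum T^*T=\kappa^2I$ with $\kappa\geq(L/2)^q$. The operator $\sum TT^*$ commutes with rotations, so it equals $\kappa^2(N_l/N_m)I$.

Let $E$ be the orthogonal projection of $\HH_m$ onto the span of the $p_{m,i}$ with $a_{m,i}>y$. Put $Z=\kappa^{-2}\sum T^*ET$. Then
\[
0\leq Z\leq I,\qquad \operatorname{tr}Z=N_l\,\varphi_m(y).
\]
Each $T$ maps $\HH_{<l}$ to $\HH_{<m}$, so $|Tp|_K\lesssim L^q|p|_K$ by Lemma \ref{L2}. Also $\|ETp\|\leq e^{-my}|Tp|_K$. Hence $(Zp,p)\lesssim e^{-2Ly}|p|_K^2$.

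It follows that $(Zp_{l,i},p_{l,i})\lesssim e^{-2\epsilon L}$ when $a_{l,i}\leq y-\epsilon$. The other diagonal entries of $Z$ are at most $1$. Summing over $i$ proves the lemma.
\end{proof}

The next lemma is a special case of a theorem of Finski \cite{Fi}. We include a short proof.

\begin{Lemma}\label{L4}
Let $\|\cdot\|_l$ be norms on $\HH_l$, $l\geq1$, with $\|f\star g\|_{l+m}\leq\|f\|_l\|g\|_m$. Then
\[
\tau(\zeta)=\lim_{l\to\infty}\Big(\max_{0\neq f\in\HH_l}\frac{|f(\zeta)|}{\|f\|_l}\Big)^{1/l}
\]
exists in $(0,\infty]$ for $\zeta\in V\setminus\{0\}$. If $\tau$ is finite and continuous, then $\ln\tau$ is plurisubharmonic and
\[
\sup_{V\setminus0}|f|\tau^{-l}\leq\|f\|_l\leq e^{o(l)}\sup_{V\setminus0}|f|\tau^{-l},\qquad f\in\HH_l .
\]
\end{Lemma}

\begin{proof}
The maxima are supermultiplicative in $l$, so the limit exists and equals the supremum over $l$. This gives the left inequality. It also shows that $\ln\tau$ is a continuous supremum of plurisubharmonic functions, hence plurisubharmonic.

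Let $\mathfrak B$ be the $\ell^1$ sum of $\C$ and the spaces $(\HH_l,\|\cdot\|_l)$. It is a commutative Banach algebra generated by the coordinates. Their joint spectrum is $\Sigma=\{\zeta\in V:\tau(\zeta)\leq1\}$, where $\tau(0)=0$. Being a joint spectrum of generators, $\Sigma$ is polynomially convex.

Given $\epsilon>0$, choose an open polynomial polyhedron $U\supset\Sigma$ in $\C^d$ with $\tau<1+\epsilon$ on $U\cap V$. The holomorphic functional calculus \cite[Chapter III]{Ga} is a continuous homomorphism $\mathcal O(U)\to\mathfrak B$ which fixes the coordinates. It annihilates $\zeta^2\mathcal O(U)$, the kernel of the restriction $\mathcal O(U)\to\mathcal O(U\cap V)$. This restriction is onto by Cartan's Theorem B, and so it is open, see \cite{GR}. Thus the calculus is continuous on $\mathcal O(U\cap V)$, and
\[
\|f\|_l\leq C_\epsilon\sup_{U\cap V}|f|\leq C_\epsilon(1+\epsilon)^l\sup_{V\setminus0}|f|\tau^{-l}.\qedhere
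\]
\end{proof}

\medskip\noindent
{\it 3.2. Proof of Theorem \ref{T1}.}
Let $j\to\infty$, and put
\[
L=l(j),\qquad Y=2A+2,\qquad n=\Big\lfloor\frac{YL}{\ln L}\Big\rfloor,
\]
\[
J=\{m\in\mathbb Z:|m-L|\leq n\},\qquad y_m=\frac{(m-L)\ln L}{L}.
\]
We have $|w_{r+1}/w_r|=k/(2r+d)$ and $\ln n!=YL+o(L)$. Therefore
\begin{equation}\label{win}
|w_m|\simeq|w_L|e^{-y_mL}\quad(m\in J),\qquad
e^{AL}\sum_{q>n}\frac{(k^2R^2/4)^q}{q!}\to0 .
\end{equation}
For $m\in J$ let
\[
\Pi_m=\prod_{r\in J,\ r\neq m}\frac{D-r}{m-r}.
\]
This operator fixes the term of degree $m$ and removes the terms of all other degrees in $J$. Its denominator has modulus at least $(n!)^2\geq(n/e)^{2n}$, and $(L/n)^n\simeq1$. So \eqref{mar} gives
\begin{equation}\label{Pi}
\|\Pi_mP\|_{C(K)}\lesssim\|P\|_{C(K)},\qquad\deg P\leq3L .
\end{equation}

{\it Step 1. For $m\in J$ and $p\in\HH_m$ there is $h\in p+\HH_{<L-n}$ such that}
\begin{equation}\label{S1}
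\|\VV h\|_X\lesssim|p|_K .
\end{equation}
Apply $\Pi_m$ to the element of $p+\HH_{<m}$ of least $L^2(K)$ norm. By \eqref{eqv} and \eqref{Pi}, we obtain $H\in p+\HH_{<L-n}$ with $\|H\|_{C(K)}\lesssim|p|_K$. Put
\[
h=\frac{(D+d/2)_nH}{(m+d/2)_n}\in p+\HH_{<L-n}.
\]
Since $(m+d/2)_n\simeq L^n$, estimate \eqref{mar} gives $\|h\|_{C(K)}\lesssim|p|_K$.

The factor $(D+d/2)_n$ cancels the denominators $(r+d/2)_q$ in \eqref{W} for $q\leq n$. Hence
\[
\VV h=\sum_{q\leq n}\frac{(-k^2x^2/4)^q}{q!}\cdot\frac{(D+d/2+q)_{n-q}H}{(m+d/2)_n}+\rho,
\]
\[
\|\rho\|_*\leq\|h\|_*\sum_{q>n}\frac{(k^2R^2/4)^q}{q!}.
\]
The sum over $q\leq n$ is a polynomial of degree at most $3L$, and its $X$ norm is $\lesssim|p|_K$ by Lemma \ref{L2}. By \eqref{crude} and \eqref{win}, also $\|\rho\|_*\lesssim|p|_K$. This proves \eqref{S1}.

\smallskip
{\it Step 2. For every harmonic polynomial $h$ of degree at most $L+n$,}
\begin{equation}\label{S2}
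\|h_r\|\lesssim e^{AL}\|\VV h\|_X\quad(\text{all }r),\qquad |h_m|_K\lesssim\|\VV h\|_X\quad(m\in J).
\end{equation}
Let $u=\VV h$, and let $P$ be its Taylor polynomial of degree $3L$. By \eqref{crude}, for $r\leq L+n$,
\[
\|h_r\|\leq\|u_r\|\leq e^{AL}\|P\|_{C(K)}.
\]
Thus $\|h\|_*\leq e^{3AL}\|P\|_{C(K)}$ for large $L$. Only terms of \eqref{W} with $q>L/2$ contribute to $u-P$. So, for large $L$,
\[
\|u-P\|_*\leq e^{-L}\|P\|_{C(K)}.
\]
By \eqref{eqv}, $\|P\|_{C(K)}\lesssim\|u\|_X+e^{-L}\|P\|_{C(K)}$. Absorbing the last term, we get $\|P\|_{C(K)}\lesssim\|u\|_X$. This gives the first estimate in \eqref{S2}, and also
\begin{equation}\label{u}
\|u\|_{C(K(n/L))}\lesssim\|u\|_X,\qquad\|u\|_*\lesssim e^{AL}\|u\|_X .
\end{equation}

Now multiply \eqref{inv} by $\beta_n(r)$ and sum over $r$:
\[
\beta_n(D)h=\sum_{q\leq n}\ \prod_{i=q+1}^n\Big(D+\frac d2-1-i\Big)\Big[\frac{(k^2x^2/4)^q}{q!}\,u\Big]+\rho .
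\]
The remainder $\rho$ collects the terms with $n<q\leq r/2$. For them $0<\beta_n(r)/\beta_q(r)\leq1$, so $\|\rho\|_*\lesssim\|u\|_X$ by \eqref{u} and \eqref{win}. Estimating the sum by \eqref{cau} and \eqref{u}, we find
\[
\|\beta_n(D)h\|_{C(K)}\lesssim L^n\|u\|_X .
\]
Finally, $\Pi_m\beta_n(D)h\in\beta_n(m)h_m+\HH_{<L-n}$ and $\beta_n(m)\simeq L^n$. So \eqref{Pi} yields the second estimate in \eqref{S2}.

\smallskip
{\it Step 3. Minimax.} For $|b|\leq A+1$ put
\[
t=|w_L|e^{bL},\qquad \Gamma=\{(m,i):m\in J,\ a_{m,i}>y_m+b\},\qquad N=\dim\HH_{<L-n}+\#\Gamma .
\]
By \eqref{win}, $|w_m|e^{m(y_m+b)}\simeq t$ for $m\in J$. We claim that
\begin{equation}\label{S3}
\sigma_{N+1}\lesssim t\lesssim\sigma_N .
\end{equation}

Let $g$ lie in the $N$-dimensional span of $\HH_{<L-n}$ and the $p_{m,i}$ with $(m,i)\in\Gamma$. Apply \eqref{S2} to $h=\sum w_rg_r$. For $m\in J$ we get
\[
t\|g_m\|\lesssim|h_m|_K\lesssim\|Wg\|_X.
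\]
For $r<L-n$ and large $L$ we have $|w_r|\geq|w_{L-n}|\simeq|w_L|e^{YL}\geq te^{AL}$. So $t\|g_r\|\lesssim\|Wg\|_X$ for these $r$ as well. Hence $t\|g\|\lesssim\|Wg\|_X$, and $t\lesssim\sigma_N$.

Next let $m\in J$ and $(m,i)\notin\Gamma$. Step 1 gives $g^{m,i}\in p_{m,i}+\HH_{<L-n}$ with
\[
\|Wg^{m,i}\|_X\lesssim|w_m|e^{ma_{m,i}}\lesssim t.
\]
The closed span of these $g^{m,i}$ and of all $\HH_r$ with $r>L+n$ has codimension $N$. For $g$ in this span, the coefficient of $g^{m,i}$ is $(g,p_{m,i})$, and there are $O(L^{d-1})$ such coefficients. By \eqref{W} and \eqref{crude}, the degrees $r>L+n$ contribute to $\|Wg\|_X$ at most
\[
C\sum_{r>L+n}|w_r|e^{Ar}\|g\|\lesssim|w_L|e^{(A-Y)L}\|g\|\leq t\|g\| .
\]
Thus $\|Wg\|_X\lesssim t\|g\|$ on this span, which proves \eqref{S3}.

\smallskip
{\it Step 4. Counting.} We have $\#\Gamma=\sum_{m\in J}N_m\varphi_m(y_m+b)$, and $N_m=N_L(1+o(1))$ on $J$. For fixed $\epsilon\in(0,1)$, Lemma \ref{L3} gives
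\[
\varphi_L(y+\epsilon)-o(1)\leq\varphi_m(y)\leq\varphi_L(y-\epsilon)+o(1).
\]
The function $\varphi_L$ is monotone and $|a_{L,i}-b\mp\epsilon|\leq Y$. Hence
\[
\frac{\ln L}{L}\sum_{m\in J}\varphi_L(y_m+b\pm\epsilon)=\int_{-Y}^Y\varphi_L(y+b\pm\epsilon)\,dy+o(1),
\]
and the integral equals $Y+\ln c_L(K)-b\mp\epsilon$. By \eqref{dim} and the definition of $l(j)$,
\[
\dim\HH_{<L-n}=j-\frac{LN_L}{\ln L}\,(Y+o(1)).
\]
Since $\epsilon$ is arbitrary, we conclude that, uniformly in $b$,
\begin{equation}\label{S4}
N-j=\frac{LN_L}{\ln L}\big(\ln c_L(K)-b+o(1)\big).
\end{equation}

For $b=\ln c_L(K)-\epsilon$ this tends to $+\infty$, and for $b=\ln c_L(K)+\epsilon$ it tends to $-\infty$. By \eqref{S3}, for every $\epsilon\in(0,1)$,
\[
|w_L|\,c_L(K)^Le^{-\epsilon L}\lesssim\sigma_{j+j_0}\leq\sigma_{j-j_0}\lesssim|w_L|\,c_L(K)^Le^{\epsilon L}.
\]
By Stirling's formula, $|w_L|\simeq(ek/(2L))^L$. Lemma \ref{L1} now gives \eqref{main}. \qed

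\medskip\noindent
{\it 3.3. Proof of Theorem \ref{T2}.}
Here $\simeq$ refers to $l\to\infty$. The norms $|p|_K$ are invariant under translations of $K$. In both cases we may therefore assume that $K$ is star-shaped with respect to a ball centred at $0$; in case (b) this is the fixed ball. In particular, \eqref{K} holds. By \eqref{a},
\begin{equation}\label{vol}
c_l(K)^{2lN_l}=\frac{\operatorname{vol}\{p\in\HH_l:\|p\|\leq1\}}{\operatorname{vol}\{p\in\HH_l:|p|_K\leq1\}} .
\end{equation}
For compact $E\subset\C^d$ put $[p]_E=\inf_{h\in\HH_{<l}}\|p-h\|_{C(E)}$. Then $[p]_{\lambda E}=\lambda^l[p]_E$ for $\lambda>0$, and $[p]_K\simeq|p|_K$ by \eqref{eqv}.

The limits in \eqref{conv} and \eqref{flow}, when they exist, are finite and positive by \eqref{cone} and \eqref{crude}. They are also continuous. Indeed, let $O$ be a rotation close to the identity. Then $OK$ and $O^{-1}K$ lie in $(1+\epsilon)K$, so $[p\circ O]_K/[p]_K$ lies between $(1+\epsilon)^{-l}$ and $(1+\epsilon)^l$. Continuity follows because rotations act transitively on the level sets of $\tau_0$.

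\smallskip
{\it Case} (a). For $f\in\HH_l$ put
\[
\|f\|_l=\max_{0\neq p\in\HH_l}\frac{|f(\partial)p|}{[p]_{lK}} .
\]
By the Hahn--Banach theorem, this is the least total variation of a complex measure $\mu$ on $lK$ which annihilates $\HH_{<l}$ and acts on $\HH_l$ as $f(\partial)$. The polynomials $(\zeta\cdot x)^r$ span $\HH_r$. So, by \eqref{fis}, these conditions on $\mu$ are equivalent to
\[
\int e^{\zeta\cdot x}d\mu(x)=f(\zeta)+O(|\zeta|^{l+1}),\qquad\zeta\in V,\ \zeta\to0 .
\]
Convolution of measures multiplies the left-hand sides, and $lK+mK=(l+m)K$ by convexity. Hence the norms $\|\cdot\|_l$ are submultiplicative.

By \eqref{fis} and duality,
\[
\max_{f\neq0}\frac{|f(\zeta)|}{\|f\|_l}=\frac{l^l}{l!}\,[(\zeta\cdot x)^l]_K.
\]
So $\tau_K$ exists, and Lemma \ref{L4} applies with $\tau=e\tau_K$. This lemma gives the first of the following relations, and \eqref{fis}, \eqref{cone} give the second:
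\[
\max_{p\neq0}\frac{|f(\partial)p|}{l!\,|p|_K}\simeq\sup_{V\setminus0}|f|\tau_K^{-l},\qquad
\max_{p\neq0}\frac{|f(\partial)p|}{l!\,\|p\|}\simeq\sup_{V\setminus0}|f|\tau_0^{-l}.
\]
Passing to the duals of two Hermitian norms inverts the ratio of the volumes of their unit balls. Thus \eqref{vol} equals
\[
e^{o(lN_l)}\operatorname{vol}B_l(\tau_K)/\operatorname{vol}B_l(\tau_0),
\]
and \eqref{conv} follows from \eqref{BB}.

We turn to the bound by the mean width. Integration by parts shows that each integral in \eqref{E} is at most $\int_Q\chi\,\omega^{d-2}$. So $\ln c(K)$ is at most the mean of $\ln\tau_K(\theta+i\theta')$ over orthonormal pairs $\theta,\theta'$.

Polynomials in $(\theta+i\theta')\cdot x$ are harmonic. Hence $\tau_K(\theta+i\theta')$ is at most the Chebyshev constant, that is, the logarithmic capacity, of the projection of $K$ onto the plane of $\theta,\theta'$. The capacity of a planar convex body is at most its perimeter divided by $2\pi$, with equality only for discs; this is the mean value inequality for the derivative of the exterior conformal map. The perimeter divided by $2\pi$ is the mean of the support function $h_K$ over the unit circle of that plane.

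Jensen's inequality now shows that $c(K)$ is at most the mean of $h_K$ over $\Sp^{d-1}$, which is half the mean width. If equality holds, then by continuity every planar projection is a disc of radius $c(K)$. Then $h_K(\xi)-c(K)|\xi|$ is linear on every two-dimensional subspace. So it is linear, and $K$ is a ball.

\smallskip
{\it Case} (b). Let $B$ be one of the balls. The inversion $x\mapsto x/x^2$ maps $\partial B$ to a sphere with some centre $b$ and radius $1/\rho$, where $\rho|b|<1$. Put
\[
\varkappa(x)=1+2b\cdot x+b^2x^2,\qquad\Phi(x)=\frac{x+x^2b}{\varkappa(x)}.
\]
Then $B=\Phi(\{|x|\leq\rho\})$. For a harmonic polynomial $h$, the function $\tilde h=\varkappa^{1-d/2}\,h\circ\Phi$ is obtained by two Kelvin transforms and a translation. So it is harmonic in $\{|b||x|<1\}$.

Let $V_s=\{\zeta\in V:2\tau_0(\zeta)\leq s\}$, where $s|b|<1$. On $V_s$ we have $\varkappa=1+2b\cdot\zeta$ with $|2b\cdot\zeta|\leq s|b|$, and $\Phi(\zeta)=\zeta/\varkappa(\zeta)\in V$. Expand $\tilde h$ in homogeneous terms. These are bounded by orthogonality on real spheres, or by Cauchy's inequality on the complex lines of $V$. With \eqref{cone} this gives, for $s<s'$ and $s'|b|<1$,
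\[
\max_{|x|\leq s}|\tilde h|\leq C\max_{V_{s'}}|\tilde h|,\qquad
\max_{V_s}|\tilde h|\leq C\max_{|x|\leq s'}|\tilde h| .
\]

Let $E\subset V$ be the closure of the union of the sets $\Phi(V_\rho)$ over all the balls $B$. The parameters $(b,\rho)$ stay in a compact subset of $\{\rho>0,\ \rho|b|<1\}$, so $E$ is compact and the constants are uniform. Take $s'=\rho$ in the first inequality and $s=\rho$ in the second. For every $\lambda\in(0,1)$ we obtain
\[
\|h\|_{C(\lambda K)}\leq C_\lambda\|h\|_{C(E)},\qquad\|h\|_{C(E)}\leq C_\lambda\|h\|_{C(\lambda^{-1}K)} .
\]
Therefore $[p]_E\simeq[p]_K\simeq|p|_K$.

Since $E\subset V$, the norms $[\,\cdot\,]_E$ are submultiplicative for $\star$. So $\tau_K^*$ exists, and Lemma \ref{L4} applies with $\tau=2\tau_K^*$. Together with \eqref{cone}, it shows that \eqref{vol} equals
\[
e^{o(lN_l)}\operatorname{vol}B_l(\tau_0)/\operatorname{vol}B_l(\tau_K^*).
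\]
Now \eqref{flow} follows from \eqref{BB}. \qed

\medskip\noindent
{\it 3.4. Proof of formula \eqref{sph}.}
By scaling, let $b^2-a^2=1$. In prolate spheroidal coordinates $(\xi,\eta,\phi)$ the boundary of $K$ is $\{\xi=b\}$. Let $y=y_{lm}$ be the associated Legendre function $P_l^{|m|}$, normalized by $y(\xi)\sim\xi^l$ at infinity. Let $Y_{lm}$ be the orthonormal spherical harmonics.

The functions $y_{lm}(\xi)Y_{lm}(\eta,\phi)$ are harmonic polynomials whose leading parts form an orthonormal basis of $\HH_l$. They are orthogonal on $\partial K$ for the measure $d\eta\,d\phi$. On harmonic polynomials of degree at most $l$, this $L^2$ norm agrees with the $C(K)$ norm up to a factor $O(l)$. Hence $\ln c_l(K)$ is, up to $o(1)$, the mean of $l^{-1}\ln y_{lm}(b)$ over $|m|\leq l$.

The function $z=y'/(ly)$ is the Cauchy transform of a probability measure on $[-1,1]$. So, for $\xi\geq b$, we have $z>0$, $|z'|\leq C$ and $|z-1/\xi|\leq C\xi^{-2}$. Legendre's equation then gives
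\[
z^2=\frac{\xi^2-1+(m/l)^2}{(\xi^2-1)^2}+O(1/l).
\]
Thus the mean of $z$ over $m$ tends to
\[
\int_0^1\frac{\sqrt{\xi^2-1+t^2}}{\xi^2-1}\,dt=\Psi'(\xi),\qquad
\Psi(\xi)=\frac12\ln(\xi^2-1)+\frac12\Big(\xi\operatorname{artanh}\frac1\xi-1\Big).
\]
We have $l^{-1}\ln y(b)=\ln b-\int_b^\infty(z-1/\xi)\,d\xi$, and $\Psi(\xi)-\ln\xi\to0$ at infinity. By dominated convergence $\ln c(K)=\Psi(b)$, which is \eqref{sph}. \qed

\end{document}
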